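\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{counterex}[theorem]{Counterexample}

\title{The Optimal Bound in the Kuperwasser--Samotij--Wigderson Partition Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperwasser, Samotij, and Wigderson conjectured, and Yancey proved, that a graph of maximum density at most $m$, where $m>1$, contains a forest whose deletion leaves maximum $2$-density at most $m$.
We determine the best possible bound $g(m)\geq 1$ in this statement for every real $m>1$.
It is an explicit step function, and $g(m)=m$ only for $m=2$.
For $m\geq 5/2$ we have $g(m)\leq m-\frac1{2m-1}$, with equality exactly when $2m$ is an integer.
\end{abstract}

\section{Introduction}

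Graphs are simple unless we call them multigraphs.
We write $v(G)$ for the order of $G$ and $e(G)$ for its size.
A graph is $(a,b)$-sparse if $e(J)\leq av(J)+b$ for each subgraph $J$ that has an edge.
Put $d_2(J)=(e(J)-1)/(v(J)-2)$, and let $m_2(G)$ be the largest value of $d_2$ on a subgraph with at least three vertices.
Thus $m_2(G)\leq d$ means that $G$ is $(d,1-2d)$-sparse.
For a forest $F\subseteq G$, the graph $G-F$ is formed by deleting the edges of $F$.
We study how small $m_2(G-F)$ can be made when $G$ is $(m,0)$-sparse.

For $m>1$, let $g(m)$ be the least $d\geq 1$ such that every $(m,0)$-sparse graph $G$ has a forest $F$ with $m_2(G-F)\leq d$.
(At $d=1$ both parts are already forests.)
Kuperwasser, Samotij, and Wigderson \cite{KSW} conjectured that $g(m)\leq m$, and used matroids to prove this for integral $m$.
Christoph, Martinsson, Steiner, and Wigderson \cite{CMSW} proved the version in which $F$ may be a pseudoforest.
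Yancey \cite{Yancey} then proved the conjecture.
His argument gives more for some $m$: it shows that $g(m)=1$ for $m<9/5$, that $g(m)\leq 3/2$ for $m<2$, and that $g(m)\leq k$ for $m<k+\frac3{2k+2}$ with $k$ integral.
Our main result gives the value of $g$ everywhere.

\begin{theorem}\label{main}
We have $g(m)=1$ for $1<m<9/5$, $g(m)=4/3$ for $9/5\leq m<2$, and $g(m)=2$ for $2\leq m<5/2$.
If $m\geq 5/2$ and $k=\lfloor m\rfloor$, then
\begin{equation}\label{formula}
g(m)=\max_{n\in\{2k+1,\,2k+2,\,2k+3\}}\frac{\min\{\lfloor mn\rfloor,\binom n2\}-n}{n-2}.
\end{equation}
\end{theorem}

A forest on $n$ vertices has at most $n-1$ edges.
Formula (\ref{formula}) says that this fact, applied to nearly complete graphs, already gives the worst case.

\begin{cor}\label{clean}
If $m\geq 5/2$, then every $(m,0)$-sparse graph $G$ has a forest $F$ with
$$m_2(G-F)\leq m-\frac1{2m-1}.$$
This is best possible exactly when $2m$ is an integer.
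The only $m>1$ with $g(m)=m$ is $m=2$.
\end{cor}
\begin{proof}
A term of (\ref{formula}) with $n\geq 2m+1$ is at most $(m-1)n/(n-2)$, and a term with $n\leq 2m+1$ equals $\frac{n-1}2-\frac1{n-2}$.
On these ranges both expressions are at most $m-\frac1{2m-1}$, with equality exactly at $n=2m+1$.
\end{proof}

We now describe the proof informally.
Throughout, $k=\lfloor m\rfloor$ and $\epsilon=m-k$.
Yancey applies the Matroid Union Theorem to make $G-F$ a $(k,b)$-sparse graph, for a suitable integer $b\geq 1-2k$.
This cannot show $g(m)<k$, which is what we need when $k\geq 3$ and $\epsilon<1/(k+1)$.
We work directly with the nonintegral condition, in three stages.
\begin{enumerate}
\item Choose an optimal $F$ and a densest subgraph $U$ of $G-F$.
Every attempt to exchange an edge of $U$ with an edge of $F$ is blocked by another dense subgraph.
\item Repeat this for the blocking subgraphs.
For a lexicographically extremal $F$, we end with a union of dense subgraphs in which $F$ is a spanning tree.
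\item Show that this union has too many edges to be simple and $(m,0)$-sparse.
\end{enumerate}
Stage 2 resembles the search in Edmonds' matroid partition algorithm \cite{Edmonds}.
Controlling such a search by a lexicographic potential, when no matroid is available, is an idea found in work of Haxell \cite{Haxell} and of Jiang and Yang \cite{JY}.
Stage 3 is related to Yancey's count over overlapping tight subgraphs.
For $m<3$ we also use two known inductive constructions \cite{FS,NO}.

Section \ref{sec:exchange} proves the lower bounds in Theorem \ref{main} and develops the exchange argument.
The upper bounds are proved in Section \ref{sec:small} for $m<3$ and in Section \ref{sec:large} for $m\geq 3$.

\subsection{Kohayakawa--Kreuter Conjecture}

A graph is Ramsey for a pair of families $(\mathcal H_1,\mathcal H_2)$ if each $2$-coloring of its edges has, for some $i$, a member of $\mathcal H_i$ in color $i$.
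The conjecture of Kohayakawa and Kreuter \cite{KK}, and its extension to families, locates the threshold for this property in the random graph.
It was reduced to a deterministic statement in \cite{KSW}, and settled in \cite{CMSW} for single graphs and in \cite{Yancey} for families.

The link with partitions is as follows.
Suppose that every member of $\mathcal H_2$ has a cycle, and that some $(m,0)$-sparse graph is Ramsey for $(\mathcal H_1,\mathcal H_2)$.
Giving color $2$ to the forest from Yancey's theorem shows that $\min_{H\in\mathcal H_1}m_2(H)\leq m$.
Theorem \ref{main} lowers the right side to $g(m)$.
For $m\geq 9/5$ nothing smaller is true: take $G$ from Counterexample \ref{lower}, let $\mathcal H_2$ consist of its cycles, and let $\mathcal H_1$ consist of the graphs $G-F$.

\section{Partitioning Via Exchanges}\label{sec:exchange}

We first evaluate the right side of (\ref{formula}), which we call $\gamma$, for $k\geq 2$.
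Let
$$\ell_n=\min\left\{\lfloor mn\rfloor,\binom n2\right\}-(k+1)n+2k,\qquad \ell=\max_{n\geq 2}\ell_n .$$
An $(m,0)$-sparse graph is $(k+1,\ell-2k)$-sparse, and the terms of (\ref{formula}) are $k+\ell_n/(n-2)$.
We have $\ell_n\leq -1$ for $2\leq n\leq 2k+1$, with equality at $n=2k+1$.
Further,
$$\ell_{2k+2}=\min\{k-1,\,2k-\lceil(1-\epsilon)(2k+2)\rceil\},$$
and $\ell_n=2k-\lceil(1-\epsilon)n\rceil$ for $n\geq 2k+3$.
Hence $-1\leq\ell\leq 2k-1$, and
\begin{equation}\label{gamma}
\gamma=\begin{cases}
k-1/q&\text{if }\ell=-1,\\
k+\ell/(2k)&\text{if }0\leq\ell<k,\\
k+\ell/(2k+1)&\text{if }\ell\geq k.
\end{cases}
\end{equation}
The first case occurs when $\epsilon<\frac1{k+1}$.
There $q$ equals $2k-1$, $2k$, or $2k+1$ according as $\epsilon$ lies in $[0,\frac1{2k+2})$, $[\frac1{2k+2},\frac2{2k+3})$, or $[\frac2{2k+3},\frac1{k+1})$.

\begin{counterex}\label{lower}
For each $m\geq 9/5$ there is an $(m,0)$-sparse graph $G$ in which no forest $F$ makes $m_2(G-F)$ smaller than the value stated in Theorem \ref{main}.
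\end{counterex}
\begin{proof}
If $G$ has $n$ vertices, then $m_2(G-F)\geq(e(G)-n)/(n-2)$.
For $m<2$, take $K_5$ minus an edge.
For $2\leq m<5/2$, take $K_5$.
The only triangle-free graph with five vertices and at least six edges is $K_{2,3}$, whose complement has a cycle.
So $K_5-F$ contains a triangle.

For $m\geq 5/2$, we need an $(m,0)$-sparse graph with $\min\{\lfloor mn\rfloor,\binom n2\}$ edges, where $n$ is the order that gives (\ref{gamma}).
Any graph of this order and size works if $n\leq 2k+2$, or if $\epsilon\geq 1/2$, because $K_{n-1}$ is then $(m,0)$-sparse.
In the remaining case $\ell=-1$, $n=2k+3$, and there are $kn+2$ edges.
Add two edges to a $2k$-regular graph.
Deleting any vertex then leaves at most $k(n-1)$ edges, as required.
\end{proof}

Our potential functions are
$$\psi_\alpha(J)=e(J)-1-\alpha(v(J)-2),\qquad \psi=\psi_k .$$
Unions and intersections of graphs are taken on both vertices and edges, so
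$$\psi_\alpha(J\cup J')+\psi_\alpha(J\cap J')=\psi_\alpha(J)+\psi_\alpha(J').$$
Let $\nu(J)$ be the maximum of $\sum_i\psi(J_i)$ over all families, possibly empty, of edge-disjoint subgraphs $J_i\subseteq J$ that each have an edge.
If $J'$ has an edge, then
\begin{equation}\label{nu}
\nu(J\cup J')\geq\nu(J)+\psi(J')-\nu(J\cap J').
\end{equation}
To see this, merge $J'$ with those members of an optimal family for $J$ that share an edge with it.

For the rest of the section, let $G$ be $(m,0)$-sparse with $k\geq 2$.
Put $d=\min_F m_2(G-F)$, and suppose that $d>2$.
A forest attaining this minimum is \emph{optimal}.
A subgraph $Q\subseteq G$ with at least three vertices is \emph{dense} if $\psi_d(Q)\geq 0$ and every proper subgraph $J$ with $v(J)\geq 2$ has $\psi_d(J)\leq 0$.
It is \emph{strictly dense} if moreover $d_2(J)<d_2(Q)$ whenever such a $J$ has at least three vertices.

We will use three consequences of these definitions.
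A minimal subgraph with $d_2>d$ is strictly dense.
A dense $Q$ is connected, and any $a\leq v(Q)-2$ of its vertices meet at least $da$ of its edges.
If $F$ is optimal, then the dense subgraphs of $G-F$ are exactly those with $d_2=d$, and they are induced in $G-F$.

Let $\mathcal Q$ be either the family of dense subgraphs or the family of strictly dense subgraphs.
We use the first except in Lemma \ref{below k}.
Take an optimal forest $F$, put $H=G-F$, and take a strictly dense $U\subseteq H$.
For an edge $e$ of $H$, let $P(e)$ be the edge set of the path in $F$ between its ends, or $\emptyset$ if there is no such path.
Put $F_0=\emptyset$, and for $j\geq 0$ define:
\begin{itemize}
\item $\mathcal Q_j$, consisting of $U$ and all members of $\mathcal Q$ that lie in $H\cup F_j$ and use an edge of $F_j$;
\item $K^j$, the union of the members of $\mathcal Q_j$;
\item $F_{j+1}$, the union of the sets $P(e)$ over all edges $e$ of $K^j\cap H$.
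\end{itemize}
All three sequences are increasing.

\begin{lemma}\label{structure}
We can choose $F$ and $U$ so that the following hold for all $j$.
\begin{enumerate}
\item[(A)] $P(e)\neq\emptyset$ for every edge $e$ of $K^j\cap H$.
\item[(B)] Every $f\in F_{j+1}\setminus F_j$ lies in some $Q_f\in\mathcal Q$ with $Q_f\subseteq(H\cup F_j)+f$.
\item[(C)] Suppose $\mathcal Q$ is the family of all dense subgraphs.
If $e$ is an edge of $U$ and $f\in P(e)$ has an end outside $U$, then some dense $Q\subseteq H+f$ contains $f$ and misses an end of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the number of members of $\mathcal Q$ in $H$.
Choose $(F,U)$ to minimize $(N,|\mathcal Q_1|,|\mathcal Q_2|,\ldots)$ lexicographically.

Let $j$ be the first index at which (A) or (B) fails.
If (A) fails for $e$, put $F'=F+e$.
Otherwise (B) fails for some $f$; choose an edge $e$ of $K^j\cap H$ with $f\in P(e)$, and put $F'=F+e-f$.
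In both cases $F'$ is a forest, and $e$ belongs to no $K^i$ with $i<j$.
For $i\leq j$, the members of $\mathcal Q$ in $(G-F')\cup F_i$ are exactly the members in $H\cup F_i$ that avoid $e$.
In particular $F'$ is optimal and $N$ does not increase.
If $j=0$, then $N$ decreases.
If $j\geq 1$, then $U$ survives, as does $P(e')$ for every edge $e'$ of $K^{j-1}\cap H$.
By induction, the pair $(F',U)$ has the same $F_0,\ldots,F_j$ and the same $\mathcal Q_0,\ldots,\mathcal Q_{j-1}$.
But $\mathcal Q_j$ loses the members containing $e$, which is a contradiction.

For (C), let $H'=H-e+f$.
If $m_2(H')>d$, take a minimal $Q\subseteq H'$ with $d_2(Q)>d$.
It contains $f$.
It misses an end of $e$, since otherwise $Q-f+e\subseteq H$ has $d_2>d$.
If $m_2(H')=d$, note that $V(U)$ no longer induces a dense subgraph.
By the choice of $N$, some vertex set induces a dense subgraph in $H'$ but not in $H$.
That set contains both ends of $f$ and not both ends of $e$.
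\end{proof}

Fix such $F$ and $U$, and put $u=v(U)$.
We call the graph in (C) a \emph{blocker} for $(e,f)$.
By induction $K^j$ is connected, and $F_{j+1}$ is the smallest subtree of $F$ containing $V(K^j)$.
Let $K=\bigcup_jK^j$.
By (B), $K\cap F$ is a spanning tree of $K$.

Group the members of $\bigcup_j\mathcal Q_j$ by the equivalence relation generated by sharing an edge.
The union of a class is a \emph{cluster}, and $C^*$ is the cluster containing $U$.
For $C\subseteq K$, let $h(C)$ and $b(C)$ count its edges in $H$ and in $F$, and put
$$c(C)=v(C)-b(C),\qquad \psi^H_\alpha(C)=\psi_\alpha(C)-b(C),\qquad \psi^H=\psi^H_k .$$
So $c(C)\geq 1$, with equality when $C\cap F$ is a spanning tree of $C$.
Define the weight $w(C)=h(C)-(m-1)b(C)$.
Dropping the argument $C$, we have
\begin{equation}\label{weight}
w=(1-\epsilon)(v-1)+\psi^H+(m-1)(c-1)-(k-1).
\end{equation}
The values $b(C)$ of the clusters sum to $v(K)-1$, so $e(K)\leq mv(K)$ reads
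\begin{equation}\label{total}
\sum_{\text{clusters }C}w(C)\leq m.
\end{equation}
If $c(C^*)=1$, then $C^*$ contains $F_1$, and therefore contains every blocker.

To estimate weights, we assemble the clusters from edge-disjoint \emph{pieces}.
We may start with any family of edge-disjoint subgraphs of $H$, each having an edge and lying in a cluster.
We process $U$ first.
Then, for $j=0,1,\ldots$, we process one graph $Q_f$ for each $f\in F_{j+1}\setminus F_j$, in any order, followed by the rest of $\mathcal Q_{j+1}$.
A graph $Q$ that already lies in a single piece is skipped.
Otherwise we perform a \emph{step}: the pieces $C_1,\ldots,C_p$ that share an edge with $Q$ are replaced by $C=Q\cup C_1\cup\cdots\cup C_p$.
Here $p=0$ is allowed.
The final pieces are the clusters.

A vertex or edge of $Q$ is \emph{new} if it lay in no piece before the step.
Let $\beta$ be the number of new edges from $F$; our order guarantees $\beta\leq 1$.
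Put $Q_i=Q\cap C_i$, which is a proper subgraph of $Q$ with an edge, and define
\begin{align*}
E&=e(Q)-1-\textstyle\sum_i(e(Q_i)-1),\\
A'&=v(Q)-2-\textstyle\sum_i(v(Q_i)-2),\\
A&=v(C)-2-\textstyle\sum_i(v(C_i)-2).
\end{align*}
Then $E$ is the number of new edges plus $p-1$, and $A\leq A'$.
Also $E-\alpha A'=\psi_\alpha(Q)-\sum_i\psi_\alpha(Q_i)$, which is nonnegative for $\alpha=d$.
In summary,
\begin{equation}\label{step}
E\geq\max\{1,dA\},\qquad
\psi^H_\alpha(C)=\sum_i\psi^H_\alpha(C_i)+E-\beta-\alpha A .
\end{equation}

\begin{lemma}\label{root}
Suppose $d>k$, and let $\mu\geq 1$ be the least value of $\psi$ on $\mathcal Q$.
Every cluster satisfies $\nu(C\cap H)\leq\psi^H(C)$.
If $(1-\epsilon)(2k+1)+\mu>k$, then $c(C^*)=1$.
\end{lemma}
\begin{proof}
By (\ref{step}) we have $E>kA$, so $\psi^H(C)\geq\sum_i\psi^H(C_i)$ in each step.
Starting from a family that attains $\nu(C\cap H)$ gives the first statement.
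The first graph processed in a cluster has at most one edge of $F$.
So every cluster has $\psi^H\geq\mu-1$, and $\psi^H(C^*)\geq\mu$.

A cluster with $\psi^H\geq c-1$ has at least $(k+1)v-2k$ edges, which forces $v\geq 2k+2$.
Now (\ref{weight}) shows that every cluster has $w\geq 0$: this is immediate for $c\geq 2$, and follows from the hypothesis for $c=1$.
Likewise $w(C^*)>m$, immediately if $c(C^*)\geq 3$, and by the hypothesis if $c(C^*)=2$.
Both cases contradict (\ref{total}).
\end{proof}

\begin{lemma}\label{small U}
Suppose $d>\max\{k,\gamma\}$ and $(k,\ell)\neq(2,2)$.
Then $c(C^*)=1$ and
$$1\leq\psi(U)\leq\nu(C^*\cap H)\leq\ell_{v(C^*)}\leq\ell .$$
If $\ell<k$, then $\mu\geq\ell$ and $u\leq 2k+1$.
If $\ell\geq k$, then $\mu\geq\ell-1$ and $u\leq 2k+2$.
\end{lemma}
\begin{proof}
A dense $Q$ has $v(Q)\geq 2k$ and $\psi(Q)>(\gamma-k)(v(Q)-2)$.
For $1\leq\ell<k$ this gives $\psi(Q)>\ell-1$.
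For $\ell\geq k$ it gives $\psi(Q)>\ell-2$; note here that $v(Q)=2k$ forces $d_2(Q)\leq k+1/2$ and hence $\ell=k$.
This proves the bounds on $\mu$.

Since $\ell_{2k+3}\leq\ell$, we have $(1-\epsilon)(2k+3)>2k-\ell-1$.
So $(1-\epsilon)(2k+1)$ exceeds $k-1$ if $\ell<k$, and exceeds $1$ if $\ell=k\geq 3$.
If $\ell>k$, then $\mu\geq k$.
In each case Lemma \ref{root} gives $c(C^*)=1$.
Thus $e(C^*)=(k+1)v(C^*)-2k+\psi^H(C^*)$, and the displayed inequalities follow.
Finally, $(\gamma-k)(u-2)<\psi(U)\leq\ell$ gives the bounds on $u$.
\end{proof}

\section{Small $m$}\label{sec:small}

If $m<9/5$, then an $(m,0)$-sparse graph is $(2,-2)$-sparse, and so is a union of two forests by the theorem of Nash-Williams \cite{NW}.
If $m<2$, then it is $(2,-1)$-sparse.
Yancey partitions such a graph into a forest and a triangle-free pseudoforest.
We also exclude $4$-cycles, which gives $m_2\leq 4/3$.

\begin{lemma}\label{girth}
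Every $(2,-1)$-sparse graph can be partitioned into a forest and a pseudoforest of girth at least five.
\end{lemma}
\begin{proof}
For $n\geq 5$, the $(2,-1)$-sparse edge sets in $K_n$ form a matroid \cite{Lorea} of rank $2n-1$.
So we may assume that $e(G)=2v(G)-1$.
Nixon and Owen \cite{NO} proved that every such graph arises from two base graphs by the five moves below.
The base graphs are $K_5$ minus an edge, and two copies of $K_4$ sharing an edge.
Each is the union of a Hamilton cycle and a spanning tree.
We carry the partition through the moves.
\begin{itemize}
\item Add a vertex of degree two.
Give one new edge to each part.
\item Subdivide an edge and join the new vertex to a third vertex.
Keep the subdivided edge in its part, and give the last edge to the other part.
\item Expand a vertex to a $K_4$, distributing its edges among the four vertices.
Give each part a Hamilton path of the $K_4$.
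\item Join two disjoint graphs by an edge.
Put that edge in the forest.
\item Given an edge $xy$, split $y$ into $y_1,y_2$, distribute its other edges, and replace $xy$ by the triangle $xy_1y_2$.
Put $xy_1$ and $xy_2$ in the part that contained $xy$, and put $y_1y_2$ in the other part.
\end{itemize}
In either part, no move increases the number of cycles in a component or decreases the girth.
For the part containing $xy$ in the last move, this is because contracting $xy_1$ and $xy_2$ has the same result as contracting $xy$, and identifying $y_1$ with $y_2$ turns a cycle into a closed walk that contains a cycle.
The other cases are clear.
\end{proof}

For the rest of this section $k=2$, so $\psi(J)=e(J)-2v(J)+3$.

\begin{lemma}\label{K4}
Every $(3,-3)$-sparse multigraph can be partitioned into a forest $F$ and a $(2,-2)$-sparse multigraph $H$ that contains no $K_4$.
\end{lemma}
\begin{proof}
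By \cite{NW} we may add edges so that $G$ is the union of three edge-disjoint spanning trees.
We use induction on $v(G)$, the case of one vertex being trivial.
By the constructive characterization in \cite{FS}, $G$ arises from a smaller such multigraph by subdividing $i\leq 2$ edges, identifying the subdividing vertices as one new vertex $y$, and adding $3-i$ further edges at $y$.

Partition the smaller multigraph by induction, and split its second part into two spanning trees.
Subdivided edges stay in their trees.
If one tree has two of them, it gives up an edge at $y$ on the resulting cycle.
Each tree that misses $y$ then takes an unused edge at $y$.
We obtain a spanning tree $F$ and a $(2,-2)$-sparse $H$ such that $H-y$ has no $K_4$.
The degree of $y$ in $G$ is at most five.

Suppose $X=\{y,x_1,x_2,x_3\}$ spans a $K_4$ in $H$.
Let $yz_i$ be the first edge of the path in $F$ from $y$ to $x_i$.
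Exchanging $yx_i$ with $yz_i$ keeps $F$ a tree.
It also keeps $H$ sparse.
Otherwise some set $W$ containing $y$ and $z_i$, but not $x_i$, spans $2|W|-2$ edges of $H$.
By submodularity $W\cap X$ spans $2|W\cap X|-2$ edges, so $W\cap X=\{y\}$.
But $y$ has at least two edges in $H[W]$, giving it degree at least six in $G$.

It remains to choose $i$ so that no $K_4$ results.
If $y$ has degree three in $H$, we may assume $z_1=z_2$.
If both of these exchanges fail, then $z_1,x_1,x_2,x_3$ span a $K_4$ in $H-y$, which is impossible.
Otherwise $y$ has a fourth neighbor $x_4$ in $H$, and all $z_i$ equal one vertex $z$.
By sparsity, $x_4$ has at most one $H$-neighbor among $x_1,x_2,x_3$.
So a triangle of $H$ within $\{x_1,\ldots,x_4,z\}$ other than $x_1x_2x_3$ must use $z$, and $z$ must be a fifth vertex.
Again by sparsity, $z$ has at most two $H$-neighbors in $X$, and at most three edges of $H[X+x_4+z]$ besides $yx_4$ meet $\{x_4,z\}$.
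So there is at most one such triangle.
If it exists, choose $i\leq 3$ with $x_i$ on it; otherwise any $i$ will do.
\end{proof}

\begin{lemma}\label{nine fourths}
If $G$ is $(3,-3)$-sparse and $(11/4,0)$-sparse, then some forest $F$ has $m_2(G-F)\leq 9/4$.
In particular, this holds for $(3,-3)$-sparse graphs of order at most $12$.
\end{lemma}
\begin{proof}
Suppose $d>9/4$, and use Section \ref{sec:exchange} with $m=11/4$.
Lemma \ref{K4} gives $d\leq 7/3$, and Lemma \ref{root} gives $c(C^*)=1$.
Put $S=V(C^*)$.
Since $e(C^*)=3|S|-4+\psi^H(C^*)$, we get $\psi^H(C^*)=1$, $C^*=G[S]$, and $|S|\leq 12$.
So $\nu(H[S])=\psi(U)=1$, and $U$ is the wheel on five vertices.
Put $X=V(U)$.
At most $14$ edges of $H[S]$ lie outside $U$; we will find $15$.

All graphs below are subgraphs of $H[S]$.
One with at least two vertices has $\psi\leq 1$, and by (\ref{nu}) equality requires that it contain $U$.
If it has $\psi\geq 0$, then it is connected.
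Hence:
\begin{itemize}
\item[($*$)] if $\psi(J)\geq 0$, $\psi(Y)=1$, and $v(J\cap Y)\geq 2$, then $J\cap Y$ is connected.
\end{itemize}

Let $f\in F_1$ have an end $z\notin X$.
Deleting $f$ from $F_1$ splits $X$ into two sides, and we call the edges of $U$ between them \emph{crossing}.
A \emph{body} for $f$ is an induced subgraph with $\psi=0$ that contains both ends of $f$.
It is not complete, so it has at least five edges.
A blocker $Q$ has $(v(Q)-2)/3\leq\psi(Q)\leq 1$.
So for every crossing edge there is a body of order at most five that misses one of its ends.

We claim that either (1) $f$ has a body with no crossing edge, or (2) $f=yz$, where $y$ and two $H$-neighbors of $z$ lie on one side of $X$.
Let $W$ be a smallest body, and suppose it contains a crossing edge $e$.
Let $W'$ be a body of order at most five that misses an end of $e$.
By minimality $\psi(W\cap W')\leq -1$, so $\psi(W\cup W')\geq 1$ and $U\subseteq W\cup W'$.
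Each of $W,W'$ misses a vertex of $X$.
It follows that their vertex sets are $X-x+z$ and $X-x'+z$, for opposite rim vertices $x,x'$.
Now $z$ has two $H$-neighbors in each of $X-x$ and $X-x'$, and at most two in $X$.
These two neighbors and $y$ therefore make up $X-x-x'$.
Every crossing edge of $W$ meets $x'$, so the path $U-x-x'$ lies on one side.
This proves the claim.

Contract the edges of $F_1$ that lie within $X$; they are among the two diagonals of the wheel.
Then $X$ becomes at least three nodes, each an independent set of $U$ of size at most two, and every leaf is one of these nodes.
For the edge at a leaf $L$, outcome (2) is impossible.
By ($*$), that edge has a body $W_L$ that meets $X$ in just one vertex, which lies in $L$.
Two of these bodies cannot share an edge, since their union would violate ($*$) with $Y=U$.
Three leaves would give $15$ edges, so the contracted tree is a path, with ends $L$ and $L'$.

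Let $P$ be the segment of this path from a vertex $y\in L$ to the next vertex of $X$, which is not in $L'$.
For every edge of $P$, the crossing edges are those of $U$ that meet $L$.
Let $Y\supseteq U$ be maximal subject to $\psi(Y)=1$ and having no edge from $L$ to $V(Y)\setminus X$.
Suppose $J$ has $\psi(J)\geq 0$, has no crossing edge, and shares two vertices with $Y$.
By ($*$) it avoids $L$.
Also $\psi(J\cup Y)\geq 1$, so $J\subseteq Y-L$ by maximality.
Similarly, an edge of $P$ with outcome (2) has both ends in $Y-L$.

Follow $P$ from $y$ to its first vertex $y'$ in $Y-L$.
Each edge traversed has a body as in (1).
Take these bodies and $W_{L'}$, and repeatedly merge two graphs that share an edge.
The resulting graphs have $\psi\geq 0$ and no crossing edge.
Let $J$ and $J'$ be those containing the bodies of the first and last edges traversed.
Neither lies in $Y-L$, so they meet $Y$ only in $y$ and only in $y'$, respectively.
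Thus they are distinct, and neither contains $W_{L'}$.
Now $J$, $J'$, and $W_{L'}$ supply $15$ edges outside $U$.
\end{proof}

\begin{lemma}\label{twelve fifths}
If $G$ is $(3,-2)$-sparse and $(m,0)$-sparse with $m<20/7$, then some forest $F$ has $m_2(G-F)\leq 12/5$.
\end{lemma}
\begin{proof}
Put $\rho(W)=3|W|-e(G[W])$.
First suppose that $\rho(V(G))=2$, and that $\rho\geq 3$ on nonempty proper subsets.
Then $v(G)\leq 13$, and the minimum degree is four or five.

\textbf{Case 1:} some vertex $y$ has degree four, or has degree five and lies in no $K_6$.
If its degree is four, put $G'=G-y$.
If its degree is five, we put $G'=G-y+x_1x_2$, for nonadjacent neighbors $x_1,x_2$ of $y$ chosen as follows.
The maximal subsets of $V(G)-y$ with $\rho=3$ partition that set.
Suppose $r$ of them meet $N(y)$.
Applying $\rho\geq 2$ to their union with $y$ shows that at most $3r-4$ edges run between them.
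If all pairs in $N(y)$ from different sets were adjacent, then $10-\binom{6-r}2\leq 3r-4$.
This forces $r=5$, which puts $y$ in a $K_6$.
So we can take $x_1$ and $x_2$ from different sets.
For either degree $G'$ is $(3,-3)$-sparse, and Lemma \ref{nine fourths} gives a partition $F'\cup H'$.
In particular $H'$ has no $K_4$.

We discard any added edge and distribute the edges at $y$ so that its $H$-neighbors span no triangle.
\begin{itemize}
\item For degree four, put three edges whose ends do not span a triangle into $H$, and the last edge into $F$.
\item If $x_1x_2\in F'$, split the components of $F'-x_1x_2$ into two groups separating $x_1$ from $x_2$.
Put one edge from $y$ to each group into $F$, and the other three into $H$.
If every choice left a triangle, then $H'$ would contain a $K_4$.
\item If $x_1x_2\in H'$, put $yx_1$, $yx_2$, and two more edges $yx_3,yx_4$ into $H$, and the last edge into $F$.
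Choose $x_3,x_4$ nonadjacent in $H'$ if possible.
Otherwise the three candidates span a triangle, and each of $x_1,x_2$ rules out at most one pair.
\end{itemize}
Now $F$ is a forest, $H$ has no $K_4$, and $\psi(H[W+y])\leq\psi(H'[W])+1$ for all $W\subseteq V(G')$.
Since $\lfloor(|W|-2)/4\rfloor+1\leq\frac25(|W|-1)$ for $|W|\geq 4$, we get $m_2(H)\leq 12/5$.

\textbf{Case 2:} every vertex of degree at most five lies in a $K_6$.
Let $X$ span a $K_6$, so that $\rho(X)=3$.
Then $\rho(V(G)\setminus X)+1\geq 4$ edges leave $X$.
The degrees sum to $6v(G)-4$, so some vertex outside $X$ has degree at most five.
It lies in a second $K_6$, on a set $X'$.
By sparsity, two copies of $K_6$ share at most one vertex.
So the at most two vertices outside $X\cup X'$ have degree at least six.
If $X$ meets $X'$, sparsity shows that there is no such vertex.
Otherwise there is at most one, and it has exactly three neighbors in each of $X$ and $X'$.

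Thus $G$ consists of two induced subgraphs $G_1,G_2$ of order at most seven, which either share one vertex and are joined by one more edge, or are disjoint and joined by four edges.
Partition each $G_i$ by Lemma \ref{nine fourths}.
In the disjoint case no vertex meets all four edges, so we can put one into $F$ and leave three with no common end.
Put all remaining edges into $H$.
A subgraph $J\subseteq H$ with at least two vertices in each $G_i$ has $\psi(J)\leq\psi(J\cap G_1)+\psi(J\cap G_2)$.
Any other subgraph lies in one $G_i$, apart from at most one vertex of degree at most two.
So $m_2(H)\leq 9/4$.

Now let $G$ be arbitrary.
The minimal sets $T_1,\ldots,T_r$ with $\rho=2$ are disjoint by submodularity.
Delete one edge from each, and apply Lemma \ref{K4} to get $F'\cup H'$.
By counting, $F'[T_i]$ is a spanning tree and $\psi(H'[T_i])=1$.
On each $T_i$, substitute the partition of $G[T_i]$ found above.
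This gives a partition $F\cup H$ of $G$ in which $F$ is a forest.

Let $W\subseteq V(G)$ with $|W|\geq 3$, and let $W_i$ range over the nonempty sets $W\cap T_i$.
Adding the corresponding $T_i$ to $W$, and using $\psi\leq 1$ in $H'$, we obtain
$$\psi(H[W])\leq 1+\sum_i\bigl(\psi(H[W_i])-1\bigr).$$
If some summand is positive, then keeping only the positive summands gives $\psi(H[W])\leq\frac25(|W|-2)$.
Otherwise $\psi(H[W])\leq 1$, which suffices unless $H[W]=K_4$.
In that event every summand is zero, so every $W_i$ is a single vertex and the $K_4$ lies in $H'$.
This is impossible.
\end{proof}

\begin{lemma}\label{small m}
Theorem \ref{main} holds for $m<3$.
\end{lemma}
\begin{proof}
We have dealt with $m<2$, so let $k=2$.
The values $\ell\leq 0$, $\ell=1$, $\ell=2$, and $\ell=3$ correspond to $m$ in $[2,\frac52)$, $[\frac52,\frac{19}7)$, $[\frac{19}7,\frac{20}7)$, and $[\frac{20}7,3)$.
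Lemmas \ref{small U}, \ref{nine fourths}, and \ref{twelve fifths} settle the first three ranges.
So suppose $\ell=3$ and $d>13/5$.
By Lemma \ref{small U}, $\nu(C^*\cap H)\leq 3$ and $u\leq 6$.

\textbf{Case A:} $\psi(U)=3$.
Then $d\geq 11/4$, so $\mu\geq 3$.
Either $U=K_5$, or $u=6$ and the complement of $U$ has three edges.
So there are vertices $x,x'$ of degree at least four in $U$ that lie in different components of its complement.
Some $f\in P(xx')$ has an end outside $U$; let $Q$ be a blocker for $(xx',f)$.
The graph $Q\cap U$ has at most eight edges, so $\nu(Q\cap U)\leq 1$.
By (\ref{nu}), $\nu(U\cup(Q-f))\geq 3+2-1$, a contradiction.

\textbf{Case B:} $\psi(U)=2$.
Then $U$ is $K_5$ minus an edge.
Let $y_1,y_2,y_3$ be its vertices of degree four, with indices modulo three.
Let $f_i$ be the edge of $P(y_iy_{i+1})$ at $y_i$, and let $B_i+f_i$ be a blocker for $(y_iy_{i+1},f_i)$, where $B_i\subseteq H$.
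So $B_i$ contains $y_i$ but not $y_{i+1}$, and $\nu(B_i\cap U)=0$.
By (\ref{nu}), $\psi(B_i)=1$ and $\nu(U\cup B_i)=3$.
Hence $B_i$ has five vertices and eight edges, and it contains a subgraph $Z_i$ that is $K_4$ or the wheel on five vertices.

Proper subgraphs of $Z_j$ have $\nu=0$, so (\ref{nu}) forces $Z_j\subseteq U\cup B_i$ for all $i,j$.
An edge of $Z_j$ outside $U$ therefore lies in every $B_i$, and avoids $y_1,y_2,y_3$.
Since $\nu(B_j\cap U)=0$, the graph $Z_j$ has a vertex outside $U$.
This vertex and three of its neighbors make up $V(B_j)-y_j$, and none of them is a $y_i$.
So $y_j$ has at most two edges in $B_j\cap U$, and is not in $Z_j$.
Thus $Z_j=B_j-y_j$ is a $K_4$ with at most one vertex in $U$.
It follows that $Z_1=Z_2=Z_3$, and that each $y_i$ has two $H$-edges to this graph.
Then $\psi(U\cup B_1\cup B_2\cup B_3)\geq 5$, a contradiction.
\end{proof}

\section{Large $m$}\label{sec:large}

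Let $k\geq 3$, and keep the notation of Section \ref{sec:exchange}.
The three lemmas of this section show that $d\leq\gamma$, which completes the proof of Theorem \ref{main}.

\begin{lemma}\label{above k}
We have $d\leq\max\{k,\gamma\}$.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma \ref{small U}.
Let the complement $\overline U$ have $\theta(u-2)$ edges, so that $d=(u+1)/2-\theta$.
If $u\leq 2k+1$, then $\theta<1$, and if $u=6$, then $\overline U$ has at most one edge.
If $u=2k+2$, then $\ell\geq k$ and $\psi(U)>2k\ell/(2k+1)>k-1$, so $\theta\leq 1$.
Hence at least two components of $\overline U$ are trees.
Choose $x$ and $x'$ in different components, each of degree at most one in $\overline U$, and both isolated if $u=6$.

Let $Z\subseteq V(U)$ contain $x$ or $x'$, with $j=|Z|\leq u-3$.
Let $\bar e(Z)$ count the edges of $\overline U$ that meet $Z$.
We claim that
$$\sigma:=-\psi_d(U-Z)=\tfrac12 j(u-2-j)+j\theta-\bar e(Z)>1 .$$
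For $j=1$ this follows from the choice of $x$ and $x'$.
In general $\bar e(Z)\leq\theta(u-2)$ gives $\sigma\geq(u-2-j)(j/2-\theta)$.
This exceeds one if $j\geq 3$, and also if $j=2$ and $\theta\leq 1/2$.
So let $j=2$ and $\theta>1/2$, which implies $u\geq 7$.
As $U$ is strictly dense, all degrees in $\overline U$ are less than $u-1-d\leq(u-1)/2$.
Therefore $\bar e(Z)\leq\lfloor u/2\rfloor\leq u-4$, and $\sigma\geq 2\theta>1$.
This proves the claim.

Some $f\in P(xx')$ has an end outside $U$.
Let $Q$ be a blocker for $(xx',f)$, and put $B=Q-f$.
Then $\psi_d(B\cap U)=\psi_d(B)-\psi_d(B\cup U)\geq -1$.
By the claim, $B$ and $U$ share at most two vertices.
So (\ref{nu}) gives
$$\ell\geq\nu(U\cup B)\geq\psi(U)+\psi(Q)-1\geq 2\mu-1 .$$

If $\ell<k$, then $\mu\geq\ell$ forces $\ell=1$.
Now $v(C^*)\geq 4k-2$ and $\ell_{v(C^*)}\geq 1$, so $\epsilon\geq 1/2$.
But then $\ell\geq\ell_{2k+2}=k-1\geq 2$, a contradiction.

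If $\ell\geq k$, then $\mu\geq\ell-1$ forces $k=\ell=3$ and $\psi(U)=\psi(Q)=2$.
As $d>3+3/7$, both $U$ and $Q$ are copies of $K_6$.
In particular the two end edges of $P(xx')$ leave $U$, and the argument applies to each of them.
We obtain copies $B,B'\subseteq H$ of $K_6$ minus an edge, each sharing at most two vertices with $U$, such that $x'$ lies in $B'$ but not in $B$.
Then $B'\cap(U\cup B)$ is a proper subgraph of $B'$, and so has $\nu=0$.
By (\ref{nu}), $\nu(U\cup B\cup B')\geq 4>\ell$, a contradiction.
\end{proof}

It remains to treat $\ell=-1$.
From now on $\epsilon<1/(k+1)\leq 1/4$.

\begin{lemma}\label{below k}
If $\ell=-1$, then $d<k$.
\end{lemma}
\begin{proof}
By Lemma \ref{above k} we may suppose that $d=k$.
Let $\mathcal Q$ be the family of strictly dense subgraphs.
Its members have order at least $2k-1$ and minimum degree at least $k+1$.

Put $\alpha=k-1/(2k-3)$.
Every step has $E-1-\alpha A'\geq 0$.
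This is clear if $A'\leq 0$ or $E>kA'$.
Otherwise $\psi(Q)$ and all $\psi(Q_i)$ vanish, so each $Q_i$ is a single edge and $A'=v(Q)-2\geq 2k-3$.
By (\ref{step}), every cluster has $\psi_\alpha^H(C)\geq 0$, and
\begin{equation}\label{mono}
\psi^H_\alpha(C^*)\geq\psi_\alpha(J)\qquad\text{whenever }U\subseteq J\subseteq C^*\cap H .
\end{equation}
In particular $\psi^H_\alpha(C^*)\geq 1$.
For $v\geq 2k-1$ we have $(1-\epsilon)(v-1)-\frac{v-2}{2k-3}>k-1$.
So (\ref{weight}) gives $w>\psi^H_\alpha+(m-1)(c-1)$ for each cluster, and (\ref{total}) gives $c(C^*)=1$.

Write $v=v(C^*)$ and $\psi^H(C^*)=-j$, so that $e(C^*)=(k+1)v-2k-j$.
Then $j\geq 1$ because $\ell=-1$, and $3v/4<2k+j$ by sparsity.
Also $v\geq 2+(j+1)(2k-3)$ because $\psi^H_\alpha(C^*)\geq 1$.
Together these give $j(6k-13)<2k+3$.
Hence $k=3$, $j=1$, and $v\leq 9$.

Choose $J$ of maximum order with $U\subseteq J\subseteq C^*\cap H$ and $\psi(J)\geq 0$.
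By (\ref{mono}), $\psi(J)=0$ and $v(J)\leq v-3$.
Put $O=V(C^*)\setminus V(J)$.
Exactly $3|O|-1$ edges of $C^*\cap H$ lie outside $J$.
This number is at most $11$ if $v(J)=5$, and is $8$ if $v(J)=6$.

Suppose $f=xz\in F_1$ with $x\in V(U)$ and $z\in O$.
If $Q_f$ shared three vertices with $J$, then $\psi(Q_f\cap J)<\psi(Q_f)$, and $J\cup(Q_f-f)$ would contradict the choice of $J$.
So they share at most two.
Since $Q_f$ has minimum degree at least four, $x$ has two $H$-edges into $O$, and $O$ spans at least three $H$-edges of $C^*$.

If $v(J)=5$, then $U=K_5$ and all five vertices serve as $x$, giving $13$ edges.
If $v(J)=6$, then at least three vertices serve as $x$, giving $9$ edges.
Indeed, for $u=5$ take the three $H$-neighbors in $U$ of the sixth vertex of $J$.
For $u=6$, note that $F[V(U)]$ has at least four components, each of which is left by an edge of $F_1$.
Both counts are contradictions.
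\end{proof}

\begin{lemma}\label{last}
If $\ell=-1$, then $d\leq k-1/q$.
\end{lemma}
\begin{proof}
Suppose $d=k-\eta$ with $0<\eta<1/q$, and let $\mathcal Q$ again consist of all dense subgraphs.
Note that $\eta<1/5$.
According as $q$ is $2k-1$, $2k$, or $2k+1$, we have $\epsilon<1/8$, $2/9$, or $1/4$.
In each case $\epsilon<(2q-2k)/(4q+3)$.
This gives the first inequality below for $j=2$, and hence for all $j\geq 2$; the second comes from the definition of $q$:
\begin{equation}\label{numeric}
(1-2\epsilon)(jq+2)-j+\epsilon>2k,\qquad (1-\epsilon)(q+3)>2k+1 .
\end{equation}

We use discharging on the steps.
The initial pieces will always lie in $C^*$, and one of them will contain $U$.
For a step, let $a$ be the number of new vertices, and put $D=E-(k-1)A$.
By (\ref{step}),
$$D\geq(1-\eta)E/d>0\qquad\text{and}\qquad D\geq(1-\eta)A .$$
If $p\geq 1$, then the new vertices meet at least $da$ new edges, so also $D\geq(1-\eta)a$.
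Since $D$ is an integer, $D\geq A/2+1$ unless $A=D=1$, and for $p\geq 1$ the same holds with $a$ in place of $A$.
If $p=0$, then $A\geq 2k-3$ and $D\geq(A+1)/2+1$.

Call a step \emph{weak} if $p=A=D=\beta=1$.
In a weak step exactly one vertex $z$ of $Q$ lies outside $C_1$, and the new edges are precisely the $k$ edges of $Q$ at $z$.
So $\psi(Q)=\psi(Q-z)\leq -1$, which implies $v(Q)\geq q+3$ and $v(C_1)\geq q+2$.
Call a step \emph{pendant} if $a=D=\beta=1$.
Since $D=1$ implies $E\leq d/(1-\eta)<k+1$, and a new vertex brings at least $k$ new edges, pendant steps are weak.

\textbf{Ordering the steps.}
In a dense graph no two vertices of degree $k$ are adjacent, because $2k-1<2d$.
Root the tree $K\cap F$ at a vertex $r$ whose degree in $U$ exceeds $k$.
When processing $F_{j+1}\setminus F_j$, we always take an edge whose lower end (the end farther from $r$) is not new.
This is possible because $F_{j+1}$ is a union of paths from $V(K^j)$ to $r$.
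So every step has a vertex that is not new, and $a\leq A+1$ when $p=0$.

In a pendant step, for $Q_f$ say, the new vertex $z$ is the upper end of $f$.
The edge $f'=zz'$ from $z$ to its parent is then an unprocessed edge of $F_{j+1}$.
We process it next, and call that step the \emph{partner}.
A partner is not pendant.
If it were, then $z'$ would have degree $k$ in $Q_{f'}$, and so would $z$, since $f\notin Q_{f'}$.

Give each step the charge $D-(1-\epsilon)\beta-2\epsilon a$.
A pendant step has charge $-\epsilon$, and by the bounds on $D$ every other step has charge at least $\epsilon$.
Each partner gives $\epsilon$ to its pendant step, after which all charges are nonnegative.
Let $s(C)$ be the total final charge of the steps that built a piece $C$.

Put $\xi=\psi^H_{k-1}$.
Let $\xi_0$ be its sum over the initial pieces, and let $v_0$ be the order of their union.
Over all steps, $D-\beta$ sums to $\sum_C\xi(C)-\xi_0$, while $\beta$ sums to $v(K)-1$ and $a$ sums to $v(K)-v_0$.
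Also $w=\xi-\epsilon b+(k-1)(c-1)-(k-2)$.
So (\ref{total}) becomes
\begin{equation}\label{charges}
m\geq\xi_0-2\epsilon(v_0-1)+\sum_{\text{clusters }C}\bigl[s(C)+(k-1)(c(C)-1)-(k-2)\bigr].
\end{equation}

\textbf{Clusters other than $C^*$.}
We show that their terms in (\ref{charges}) are nonnegative.
It is enough to prove $s(C)\geq k-2$ when $c(C)=1$.
Let $C'$ be the piece $C_1$ of the first weak step in $C$, or $C'=C$ if there is no weak step.
Write $v=v(C')$ and $b=b(C')$.

No step that built $C'$ is pendant.
So if $n$ of them are partners, then at least $\max\{1,n\}$ vertices of $C'$ were new in none of them.
Put $\tau=\psi^H_{k-1/2}$ and $\delta=1/2-2\epsilon>0$.
Then
$$s(C)\geq s(C')\geq\xi(C')+\epsilon b-2\epsilon v+\epsilon=\tau(C')-\tfrac12+\delta(v-1)+\epsilon(b-1).$$
So it suffices to prove
\begin{equation}\label{goal}
\bigl(\tau(C')-k+\tfrac52\bigr)+\delta(v-1)+\epsilon(b-1)\geq 1 .
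\end{equation}
The values of $\tau$ lie in $\frac12\mathbb Z$, and a step changes their sum by $D-\beta-A/2$.
For $p=0$ this change is at least $\lceil(1-\eta)A\rceil-1-A/2\geq k-5/2\geq 1/2$.
For a step that is not weak, it is nonnegative if $p=1$ and at least $-1/2$ if $p\geq 2$.
So every piece used in building $C'$ has $\tau\geq k-5/2$, and all three terms of (\ref{goal}) are nonnegative.

If $C$ has no weak step, then $b=v-1$, and $\tau(C)\geq 1/2$ forces $v\geq 6$.
The last two terms then sum to at least $5/2-6\epsilon\geq 1$.
Otherwise $v\geq q+2$.
The bounds on $\epsilon$ following (\ref{gamma}) give $\delta(q+1)\geq 1$ if $k\geq 4$ or $q=5$.
This leaves $k=3$, $q\in\{6,7\}$, and $v\geq 8$, where we may assume $\tau(C')\leq 1$.

In this case no dense graph properly contains $K_5$.
A dense graph has $\psi_{5/2}=3/2$ if it is $K_5$, has $\psi_{5/2}\geq 2$ if its order is six, and has $\psi_{5/2}\geq 5/2$ if its order is larger.
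Consider a step with $p\geq 1$ in which every $C_i$ is a $K_5$.
Each $Q_i$ is then a proper subgraph of $K_5$, so $\psi_{5/2}(Q_i)\leq 1/2$.
If $Q$ is a $K_5$, then $v(Q_i)\leq 4$ and $\psi_{5/2}(Q_i)\leq 0$.
So the resulting piece has
$$\tau\geq\psi_{5/2}(Q)-\beta+\sum_i\bigl(\tfrac12-\psi_{5/2}(Q_i)\bigr)\geq 2-\beta .$$
By induction, every piece other than $K_5$ that is used in building $C'$ has $\tau\geq 1$.
Thus $\tau(C')=1$.
Every step that built $C'$ has $\beta=1$, since a step with $\beta=0$ would give $\tau\geq 3/2$.

If $b\geq 3$, the left side of (\ref{goal}) is at least $\frac12+7\delta+2\epsilon=4-12\epsilon\geq 1$.
If $b=1$, then $v=6$, which is too small.
If $b=2$, note that the second step increases $\tau$ by at least $1/2$ when $A\geq 3$, and by at least $1$ when $A\geq 4$.
So the first piece has order five and $A\leq 3$, or it has order six and $A\leq 2$.
Hence $v=8$, $q=6$, and $\epsilon<2/9$.
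The left side of (\ref{goal}) is then $4-13\epsilon>1$.
This proves (\ref{goal}).

\textbf{The cluster $C^*$.}
Put $j=v_0-2-\xi_0$; for a single initial piece $J$, this is $-\psi(J)$.
Now (\ref{charges}) implies
\begin{equation}\label{final}
(1-2\epsilon)v_0-j+\epsilon+s(C^*)+(k-1)(c(C^*)-1)\leq 2k .
\end{equation}
Start with the single piece $U$, so that $u-2=j/\eta>jq$.
By (\ref{numeric}) we must have $j=1$.
Thus $\psi(U)=-1$, $\eta=1/(u-2)$, and $u\geq q+3$.
The case $j=2$ of (\ref{numeric}) also gives $(1-2\epsilon)(q+3)>k+2-\epsilon/2$, so $c(C^*)=1$.

Let $x\in V(U)-r$, and let $f$ join $x$ to its parent.
If that parent is outside $U$, we choose $Q_f$ as follows.
Delete from $U$ all vertices of degree $k$ other than $x$.
The remaining graph has $\psi=-1$ and at least three vertices.
It is connected, since a disconnected subgraph of $H$ with at least three vertices has $\psi\leq -k$.
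It contains $x$ and $r$, so it has an edge $e$ with $f\in P(e)$.
Let $Q_f$ be a blocker for $(e,f)$.

Process these $u-1$ parent edges first, for as long as no step is pendant.
If none is, then $s(C^*)\geq\epsilon(u-1)$.
Now (\ref{final}) gives $(1-\epsilon)u\leq 2k+1$, contrary to (\ref{numeric}).
So the step for some $f=xz$ is pendant.
Put $J=Q_f-z$ and $\psi(J)=\psi(Q_f)=-i$, where $i\geq 1$.
Then $J\subseteq C^*\cap H$ contains $x$, and
$$v(J)\geq i(u-2)+1,\qquad\psi_d(J)\geq-\eta .$$
The graph $J$ misses an end $y$ of $e$, and $y\neq x$.
If $V(J)\subseteq V(U)$, then $i=1$ and $J$ spans $U-y$.
This makes the degree of $y$ in $U$ at most $k$, contrary to the choice of $e$.
So $J$ has a vertex outside $U$.
We assemble the clusters once more, from different initial pieces.

If $J$ and $U$ share at least two vertices, start with the single piece $J\cup U$.
It satisfies $-\eta\leq\psi_d(J\cup U)\leq 0$ and $v_0>u$.
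Hence $j\geq 2$ and $v_0-1\geq j/\eta>jq$, so (\ref{final}) contradicts (\ref{numeric}).

If they share only $x$, start with the two pieces $J$ and $U$.
Then $j=i+2$ and $v_0\geq(i+1)(u-2)+2\geq(i+1)q+4$.
Since $2(1-2\epsilon)>1$, inequality (\ref{final}) contradicts (\ref{numeric}) applied to $i+1$.
\end{proof}

\end{document}
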